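# Sharp thresholds for bistable and ignition equations with nonlocal, fractional or classical diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t=\mathcal Lu+f(u)$ in $\mathbb R^d$ with a bistable or ignition reaction. The operator $\mathcal L$ may be $J*u-u$, a fractional Laplacian, the Laplacian, or a more general Lévy generator. We prove that, of any two distinct ordered compactly supported data, either the smaller goes extinct or the larger invades. Hence the threshold in every strictly increasing family of such data is sharp. No symmetry, monotonicity, smoothness or moment condition is imposed on the kernel or the data. For $J*u-u$ we assume $\sup f'<1$, and we show that the constant $1$ is optimal for every kernel.

## 1. Introduction

Consider
$$u_t=\mathcal Lu+f(u),\qquad t>0,\ x\in\mathbb R^d. \tag{1.1}$$
For bistable and ignition reactions, small data go extinct and large data may invade. The *sharp threshold problem*, which goes back to Kanel', asks whether a single parameter value separates these outcomes in an increasing family of data.

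### 1.1 Previous results

**Classical diffusion.** For $d=1$ the problem was solved by Zlatoš [Z] and Du–Matano [DM]; see [MP] for data that only decay at infinity. Poláčik [P] treated compactly supported data in all dimensions when $f'(0)<0$, which excludes ignition reactions.

Muratov–Zhong [MZ] treated degenerate bistable and ignition reactions for radial nonincreasing data. Except for ignition reactions with $d\le2$, they assume that the central values of the ground states form a totally disconnected set. They ask whether this hypothesis, called (TD), can be relaxed.

**Nonlocal diffusion, $\mathcal Lu=J*u-u$.** Alfaro–Ducrot–Kang [ADK] estimated the extinction and propagation lengths $L^{\rm ext}\le L^{\rm prop}$ for the data $(\theta+\varepsilon)\mathbf 1_{(-L,L)}$, without proving that they coincide. Zhang–Li–Yang [ZLY] studied sharpness for $\mathbf 1_{(-L,L)}$ with $d=1$, a bistable $f$ with $f'<1$, and an even $C^1$ kernel with finite first moment.

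The most recent result is due to Hu [H]. He proves sharpness in all dimensions for the family $\mathbf 1_{B_L}$, together with convergence of the critical solution. He assumes that $f$ is analytic, nondegenerate and bistable with $f'<1$, and that $J$ is $C^2$, radial and nonincreasing with finite second moment.

**Fractional diffusion.** Faye–Zhao [FZ] obtained quantitative estimates on the threshold.

I know of no earlier sharpness result for nonlocal ignition equations, nonsymmetric kernels, general families of data in the convolution equation, or the fractional Laplacian.

### 1.2 Hypotheses

**(F1)** The function $f$ is continuous on $[0,1]$ and $C^1$ on each closed interval of a finite partition. For some $\theta\in(0,1)$, $f(0)=f(\theta)=f(1)=0$ and $f>0$ on $(\theta,1)$. On $(0,\theta)$, either $f<0$ (*bistable*) or $f\equiv0$ (*ignition*).

**(F2)** There are $0<a<\eta<\theta$ such that $f$ is nonincreasing on $[0,\eta]$ and $f(s)/(s-a)$ is nondecreasing near $\theta$.

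For bistable $f$, (F2) holds if $f'(0)<0<f'(\theta)$, or if $f$ is analytic on $[0,1]$. For ignition $f$, it holds if $f'(\theta+)>0$, or if $f$ is convex near $\theta$. Put $\ell=\sup f'>0$.

Let $(p_t)_{t\ge0}$ be a weakly continuous convolution semigroup of probability measures on $\mathbb R^d$, with generator $\mathcal L$. Write $P_t\phi=p_t*\phi$.

**(L1)** For all $t,R>0$ there is $c>0$ with $p_t\ge c\,\mathbf 1_{B_R}\,dx$.

**(L2)** For some $\nu>\ell$ and all $t>0$, the singular part of $p_t$ has mass at most $e^{-\nu t}$.

For $\Delta$ and $-(-\Delta)^s$, $0<s<1$, both conditions hold for every $f$. For $J*u-u$ they hold if $\sup f'<1$ and
$$J\ge0,\qquad \int J=1,\qquad \int_{\{x\cdot e>0\}}J>0\quad\text{for all }e\ne0 \tag{J}$$
(see Section 7). Every even probability density satisfies (J).

A *datum* is a Borel function $\mathbb R^d\to[0,1]$. It is *localized* if it tends to $0$ as $|x|\to\infty$. A solution *goes extinct* if $\sup_xu(t,x)\to0$. It *invades* if, for some $\mathbf c\in\mathbb R^d$ and $\sigma>0$,
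$$\inf_{|x-\mathbf ct|\le\sigma t}u(t,x)\to1\qquad(t\to\infty).$$
The velocity $\mathbf c$ allows for the drift of a nonsymmetric operator. The threshold problem for compactly supported data is vacuous unless the following holds.

**(P)** Some compactly supported datum does not go extinct.

### 1.3 Results

Except in Proposition 4, we assume (F1), (F2), (L1) and (L2).

**Theorem 1.** *Let $u,v$ be solutions with data $u_0\le v_0$, where $u_0<v_0$ on a set of positive measure. Suppose that $u_0$ has compact support, or that $u_0$ is localized and (P) holds. Then either $u$ goes extinct or $v$ invades. If the measures $p_t$ are even, one can take $\mathbf c=0$.*

**Corollary 2 (sharp threshold).** *Assume (P). Let $(\phi_\lambda)_{\lambda\in I}$ be localized data indexed by an interval. Suppose that for $\lambda<\lambda'$ we have $\phi_\lambda\le\phi_{\lambda'}$, with strict inequality on a set of positive measure. Then there is $\lambda^*\in[\inf I,\sup I]$ such that the solution goes extinct for $\lambda<\lambda^*$ and invades for $\lambda>\lambda^*$.*

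*If the family is continuous in $L^1_{\rm loc}$ and $\lambda^*$ is interior to $I$, then the solution at $\lambda^*$ does neither.*

**Theorem 3.** *Suppose that the measures $p_t$ are even and $\int_0^1f>0$. Then (P) holds. Moreover:*

1. *For each $\beta\in(\theta,1]$, the family $\beta\mathbf 1_{B_L}$ has a single critical radius $L^*\in(0,\infty)$.*
2. *Let $u$ have a localized datum in $L^2$, and suppose $u$ does not invade. Then every sequence $u(t_n,x_n+\cdot)$ with $t_n\to\infty$ has a subsequence converging locally uniformly to a stationary solution.*

**Proposition 4 (optimality).** *Let $\mathcal Lu=J*u-u$, where $J$ is any probability density, and let $\ell_0>1$. There is a bistable $f$ satisfying (F1), (F2), $\int_0^1f>0$ and $\sup f'<\ell_0$ such that, for all small $L>0$, the solution from $\mathbf 1_{B_L}$ neither goes extinct nor invades.*

In particular, under (F1), (F2) and $\int_0^1f>0$, we obtain $L^{\rm ext}=L^{\rm prop}$ for every even kernel when $\sup f'<1$, and for every fractional Laplacian. This contains the sharpness assertion of [H].

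For the Laplacian, we obtain sharpness for nonradial data in all dimensions, including ignition and degenerate bistable reactions. Thus (TD) is unnecessary for sharpness when (F2) holds.

We do not prove that the critical solution converges to a single profile, and we do not treat the borderline case $\sup f'=1$ of the convolution equation.

### 1.4 Method

Our use of local averages parallels an idea of Du, Ni and Shi [DNS], who proved vanishing in a nonlocal competition model with free boundaries. To overcome the lack of compactness, they pass to local averages and use positivity of the kernel to carry smallness of these averages from the free boundary across the whole habitat. They then recover pointwise information by treating the equation at each point as a perturbed ODE.

Here the role of the free boundary is played by a point where two solutions nearly touch. Smallness at that point passes to averages of their difference over long tubes (Lemma 3.1). When we compare with a translate or a derivative of a bounded solution, these averages telescope and cannot be small. Lemma 2.2 is analogous to the pointwise step. The proof of Theorem 1 uses no zero number, reflection or energy argument.

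We also use the sliding method [BN] and a comparison of the ratio $(v-a)/(u-a)$, in the spirit of [Z]. The use of spatial derivatives to detect instability appears in [P].

## 2. Preliminaries

Extend $f$ by zero outside $[0,1]$, and let $\Lambda$ be its Lipschitz constant. Solutions are bounded Borel functions satisfying, at every point,
$$u(t)=P_tu_0+\int_0^tP_{t-s}f(u(s))\,ds.$$
For bounded $N$ and any constant $C$, Fubini's theorem shows that $y(t)=P_ty_0+\int_0^tP_{t-s}N(s)\,ds$ is equivalent to
$$y(t)=e^{-Ct}P_ty_0+\int_0^te^{-C(t-s)}P_{t-s}(Cy+N)(s)\,ds. \tag{2.1}$$
Picard iteration in (2.1) with $C=\Lambda$ gives existence, uniqueness, the comparison principle and $0\le u\le1$. We write $u(t)=\Phi_tu_0$. If $u_0\le v_0$, then
$$e^{-\Lambda t}P_t(v_0-u_0)\le v(t)-u(t)\le e^{\ell t}P_t(v_0-u_0). \tag{2.2}$$
The lower bound follows from (2.1). The upper bound follows by iteration from $f(v)-f(u)\le\ell(v-u)$.

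The family $\{p_t:t\le T\}$ is tight. By (2.2), a solution with localized datum therefore tends to $0$ as $|x|\to\infty$, uniformly for $t\le T$. Tightness, (L1) and $p_t=p_{t_1}*p_{t-t_1}$ also give
$$p_t\ge c(t_1,t_2,R)\,\mathbf 1_{B_R}\,dx\qquad(0<t_1\le t\le t_2), \tag{2.3}$$
with a positive constant.

Put
$$\mu=2\Lambda,\qquad H(s)=s+f(s)/\mu,\qquad b(s)=\min\{H'(s-),H'(s+)\}.$$
The function $b$ is lower semicontinuous, $\frac12\le b\le1+\ell/\mu\le\frac32$, and $b\le1$ on $[0,\eta)$.

Write $X=(t,x)$ and $\Omega=\{t<0\}\subset\mathbb R^{1+d}$. Define a probability measure on $\mathbb R^{1+d}$ by
$$G(dt,dx)=\mu e^{-\mu t}\mathbf 1_{\{t>0\}}\,p_t(dx)\,dt.$$
Extend solutions by zero for $t<0$. Then (2.1) becomes the space-time convolution equation
$$u=G*H(u)+\mathbf 1_{\{t\ge0\}}e^{-\mu t}P_tu_0. \tag{2.4}$$
The values of $G*Y$ on $\overline\Omega$ depend only on the values of $Y$ in $\Omega$. By Fubini's theorem, changing $Y$ on a null set changes $G*Y$ only on a null set.

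**Lemma 2.1.**

(a) *For every compact $Q\subset\Omega$ there is $c_Q>0$ such that $G*Y(X)\ge c_Q\int_{X+Q}Y$ for all $X$ and all Borel $Y\ge0$.*

(b) *One can write $G=g+G_1$, where $g\in C_c^\infty$ and $G_1$ is a signed measure with $\kappa:=(1+\ell/\mu)\|G_1\|_{TV}<1$.*

*Proof.* Part (a) follows from (2.3).

Almost every time section of a null set in $\mathbb R^{1+d}$ is null. By (L2), the singular part of $G$ therefore has mass at most $\mu/(\mu+\nu)<\mu/(\mu+\ell)$. To obtain (b), choose $g$ close in $L^1$ to the density of the absolutely continuous part. ∎

Solutions may be discontinuous for all time. Their limits, however, are Lipschitz.

**Lemma 2.2.** *There is $M>0$ with the following property. If $u$ is a solution and $X_n=(t_n,x_n)$ with $t_n\to\infty$, then a subsequence of $u(X_n+\cdot)$ converges locally uniformly on $\mathbb R^{1+d}$ to an $M$-Lipschitz function $U$ satisfying*
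$$U=G*H(U),\qquad 0\le U\le1. \tag{2.5}$$

*Proof.* For $r>0$ and $T\in\mathbb R$ let
$$\omega_r(T)=\sup\{|u(X+\xi)-u(X)|:\ X=(t,x),\ t\ge T,\ |\xi|\le r\}.$$
This is nonincreasing in $T$ and at most $1$. By (2.4) and Lemma 2.1(b),
$$\omega_r(T)\le r\|\nabla g\|_1+(1+\ell/\mu)\int\omega_r(T-s)\,|G_1|(ds,dy)+2e^{-\mu(T-r)}.$$
Letting $T\to\infty$ gives $\omega_r(\infty)\le Mr$, with $M=\|\nabla g\|_1/(1-\kappa)$.

Choose a subsequence converging on a countable dense set. As in the Arzelà–Ascoli theorem, the bound on $\omega_r(\infty)$ gives locally uniform convergence to an $M$-Lipschitz function. Dominated convergence in (2.4) gives (2.5). ∎

**Lemma 2.3.** *If $u_0$ is localized and $\sup u(T)\le\theta$ for some $T$, then $u$ goes extinct.*

*Proof.* For $t\ge T$ we have $u\le\theta$, so $f(u)\le0$ and $u(t)\le P_{t-T}u(T)$. Given $\varepsilon>0$, we have $u(T)\le\varepsilon+C\gamma$ for some $C$, where $\gamma(x)=e^{-|x|^2}$. By (L1), $|\hat p_1(\xi)|<1$ for $\xi\ne0$. Hence
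$$\|P_t\gamma\|_\infty\le C'\int|\hat p_1|^t\,\hat\gamma\,d\xi\to0.\qquad∎$$

## 3. Propagation of smallness through local averages

In this section $e$ is a unit vector of $\mathbb R^{1+d}$ whose time component is nonpositive. Thus $\Omega+se\subset\Omega$ for $s\ge0$. All functions are Borel.

**Lemma 3.1.** *Suppose $Y\ge0$ and $Y\ge\frac12G*Y$ a.e. in $\Omega$. For all $r,L>0$ there is $c>0$ such that, for a.e. $X\in\Omega$,*
$$Y(X)\ge c\operatorname*{ess\,inf}_{X'\in\Omega,\ |X'-X|<r}\ \int_0^LY(X'+se)\,ds.$$

*Proof.* Take a closed ball $D\subset\Omega\cap\{|X|<r\}$ and put $Q=D+[0,L]e$. By Lemma 2.1(a),
$$Y(X)\ge\frac{c_Q}2\int_{X+Q}Y\ge\frac{c_Q}{2L}\int_{X+D}\int_0^LY(X'+se)\,ds\,dX'.\qquad∎$$

The next maximum principle needs no strict damping, which allows us to include ignition reactions.

**Lemma 3.2.** *Let $y:\Omega\to(-\infty,\infty]$ be bounded below. Suppose that*

- *$y\ge G*(qy)$ a.e. in $\Omega$, where $\frac12\le q\le\frac32$, and $q\le1$ a.e. on $\{y<0\}$;*
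- *for some $C\ge0$, $\int_0^Ly(X+se)\,ds\ge-C$ for a.e. $X\in\Omega$ and all $L>0$.*

*Then $y\ge0$ a.e. in $\Omega$.*

*Proof.* Suppose $\tau:=-\operatorname{ess\,inf}y>0$, and put $Y=y+\tau$. Where $y\ge0$, we have $qy+\tau\ge Y/2$. Almost everywhere on $\{y<0\}$, we have $qy+\tau\ge Y\ge Y/2$. Since $G$ has mass one,
$$Y\ge G*(qy+\tau)\ge\tfrac12G*Y\quad\text{a.e.}$$
For $L=(C+1)/\tau$ we have $\int_0^LY(X+se)\,ds\ge1$ for a.e. $X$. Lemma 3.1 gives $\operatorname{ess\,inf}Y>0$, contrary to the definition of $\tau$. ∎

**Proposition 3.3.** *Let $U$ be an $M$-Lipschitz solution of (2.5). Suppose $W:\Omega\to[0,\infty]$ is finite a.e. and satisfies*
$$W\ge G*(b(U)W),\qquad W\ge(U-a)_+\qquad\text{in }\Omega.$$
*Then on $\overline\Omega$ the function $U$ is independent of $x$ and nondecreasing in $t$.*

*Proof.* It suffices to prove that $Z:=\partial_eU\le0$ a.e. in $\Omega$ for every $e$ as above. Choose a representative with $|Z|\le M$.

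The function $H$ has finitely many corners, and $Z=0$ a.e. on each level set of $U$. Hence $\partial_eH(U)=b(U)Z$ a.e. Differentiating (2.5) in distributions gives
$$Z=G*(b(U)Z)\quad\text{a.e.}$$
Also, for a.e. $X$ and all $L>0$,
$$\int_0^LZ(X+se)\,ds=U(X+Le)-U(X)\le1. \tag{3.1}$$

Let $A=\Omega\cap\{U\ge\eta\}$. Call $k>0$ *admissible* if $Z\le kW$ a.e. on $A$. Large $k$ are admissible, because $W\ge\eta-a$ on $A$. For admissible $k$, apply Lemma 3.2 with $y=kW-Z$, $q=b(U)$ and $C=1$. This gives
$$Z\le kW\quad\text{a.e. in }\Omega. \tag{3.2}$$

Let $K$ be the infimum of the admissible numbers, and suppose $K>0$. Then $K$ is admissible. So $Y=KW-Z$ satisfies $Y\ge0$ and $Y\ge\frac12G*Y$ a.e. in $\Omega$. Put
$$\varepsilon=(\eta-a)/3,\qquad r=\varepsilon/M,\qquad L=2/(K\varepsilon).$$
If $X\in A$ and $|X'-X|<r$, then $U(X')\ge a+2\varepsilon$. For a.e. such $X'\in\Omega$ there are two cases.

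- If $U>a+\varepsilon$ on the segment $X'+[0,L]e$, then $W\ge\varepsilon$ there. By (3.1),
$$\int_0^LY(X'+se)\,ds\ge K\varepsilon L-1=1.$$
- Otherwise $U(X'+s_1e)\le a+\varepsilon$ for some $s_1\in[0,L]$. Since $Y\ge0$ and $W\ge0$,
$$\int_0^LY(X'+se)\,ds\ge\int_0^{s_1}Y(X'+se)\,ds\ge U(X')-U(X'+s_1e)\ge\varepsilon.$$

Lemma 3.1 now gives $Y\ge c>0$ a.e. on $A$. Therefore $(1+c/M)Z\le Z+c\le KW$ a.e. on $A$, which contradicts the minimality of $K$.

Thus $K=0$. Since $W$ is finite a.e., (3.2) gives $Z\le0$ a.e. in $\Omega$. ∎

## 4. The main step

Say that a solution $v$ *has plateaus* if there is $\beta>\theta$ with the following property: for every $R$ there is $(t,x)$ such that $v(t,\cdot)\ge\beta$ on $B_R(x)$.

**Proposition 4.1.** *Let $u_0\le v_0$, with strict inequality on a set of positive measure, and let $u_0$ be localized. If $u$ does not go extinct, then $v$ has plateaus.*

If $u$ has plateaus, so does $v$. The proposition therefore follows from the next two lemmas, in which $u_0,v_0$ are as above.

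**Lemma 4.2.** *If $u$ does not have plateaus, then for some $m>0$,*
$$v\ge u+m(u-a)_+\qquad\text{on }[1,\infty)\times\mathbb R^d. \tag{4.1}$$

*Proof.* Choose $\delta>0$ such that $[\theta-2\delta,\theta+2\delta]\subset(a,1)$ and $f(s)/(s-a)$ is nondecreasing on this interval. Put
$$S=\begin{cases}[a,\theta-\delta]\cup[\theta+\delta,1]&\text{in the bistable case},\\ [\theta+\delta,1]&\text{in the ignition case}.\end{cases}$$
For $0\le m\le\delta$ and $s\in[0,1]\setminus S$,
$$(1+m)f(s)\le f\big(s+m(s-a)\big). \tag{4.2}$$
For $s<a$, this holds because $f$ is nonpositive and nonincreasing on $(-\infty,a]$. For $|s-\theta|<\delta$, it follows from the monotonicity of $f(s)/(s-a)$. The remaining values occur only in the ignition case, where $f(s)=0$ and $f\ge0$.

Let $w=v-u$. For each $T\ge1$, the set $\{1\le t\le T,\ u\ge a\}$ is bounded. By (2.2) and (2.3), $w$ has a positive lower bound on it. Choose $m_0\in(0,\delta]$ such that $w(1,\cdot)\ge m_0$ wherever $u(1,\cdot)\ge a$. Define
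$$m(T)=\min\Big\{m_0,\ \inf\{w(t,x):1\le t\le T,\ u(t,x)\in S\}\Big\}.$$
This function is positive and nonincreasing.

**Step 1: $w\ge m(T)(u-a)$ on $[1,T]\times\mathbb R^d$.**

Write $m=m(T)$ and $y=(1+m)u-ma-v$. Then $y(1)\le0$, and $y$ is a mild solution of $y_t=\mathcal Ly+N$, where $N=(1+m)f(u)-f(v)$.

Where $u\notin S$, (4.2) gives $N\le\Lambda|y|$. Where $u\in S$ and $1\le t\le T$, we have $m\le w$, so
$$y\le(1-a)m-w\le-aw,\qquad N\le\Lambda m+\Lambda w\le2\Lambda w.$$
Thus, with $C=2\Lambda/a$, we have $N\le C|y|$ on $[1,T]\times\mathbb R^d$, and hence $Cy+N\le2Cy_+$. Formula (2.1), started at time $1$, and Gronwall's inequality give $y\le0$.

**Step 2: $\inf_Tm(T)>0$.**

Suppose instead that $m_n:=m(n)\to0$. For large $n$ choose $X_n=(t_n,x_n)$ with
$$1\le t_n\le n,\qquad u(X_n)\in S,\qquad w(X_n)\le2m_n.$$
Then $m(t_n)\le2m_n\to0$, so $t_n\to\infty$.

Put $u_n=u(X_n+\cdot)$ and $v_n=v(X_n+\cdot)$. By Lemma 2.2, we may pass to a subsequence along which $u_n\to U$. Note that $U(0,0)\in S$. Define pointwise
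$$W=\liminf_{n\to\infty}\frac{v_n-u_n}{m_n}\in[0,\infty].$$
Then $W(0,0)\le2$, and Step 1 gives $W\ge(U-a)_+$ on $\overline\Omega$.

At any point where $0\le k<W$, we have $v_n\ge u_n+km_n$ for large $n$. Consequently
$$\frac{H(v_n)-H(u_n)}{m_n}\ge k\inf_{[u_n,\,u_n+km_n]}b.$$
Since $b$ is lower semicontinuous, it follows that, at every point,
$$\liminf_{n\to\infty}\frac{H(v_n)-H(u_n)}{m_n}\ge b(U)W.$$
By (2.4), $v_n-u_n\ge G*(H(v_n)-H(u_n))$. Fatou's lemma therefore gives
$$W\ge G*(b(U)W)\quad\text{everywhere}.$$
Evaluating at the origin and using Lemma 2.1(a), we get $\int_QW\le4/c_Q$ for every compact $Q\subset\Omega$. So $W$ is finite a.e. in $\Omega$.

Proposition 3.3 shows that $U=U(t)$ is nondecreasing for $t\le0$. For such functions (2.5) reduces to $U'=f(U)$, so $f(U(0))\ge0$. Since $U(0)\in S$, this forces $U(0)\ge\theta+\delta$. But $u(t_n,x_n+\cdot)\to U(0)$ locally uniformly, so $u$ has plateaus. This is a contradiction.

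Steps 1 and 2, together with $w\ge0$, prove (4.1). ∎

**Lemma 4.3.** *If (4.1) holds and $u$ does not go extinct, then $v$ has plateaus.*

*Proof.* By Lemma 2.3 there are points $X_n=(n,x_n)$ with $u(X_n)>\theta$. Along a subsequence, $u(X_n+\cdot)\to U$ and $v(X_n+\cdot)\to V$ as in Lemma 2.2. The limits satisfy
$$U(0,0)\ge\theta,\qquad V\ge U+m(U-a)_+. \tag{4.3}$$

Fix a unit vector $e$ with zero time component. Write $U^h=U(\cdot+he)$ and
$$\mathcal H=\{h\ge0:\ V\ge U^h\text{ in }\Omega\}.$$
This set is closed and contains $0$. We show that it is open in $[0,\infty)$.

Let $h\in\mathcal H$ and $Y=V-U^h\ge0$. By (2.5), $Y\ge\frac12G*Y$ in $\Omega$. With $\eta_1=(a+\eta)/2$, we claim that
$$\inf\{Y(X):X\in\Omega,\ U^h(X)\ge\eta_1\}>0. \tag{4.4}$$
Otherwise, take points $X'_j$ in this set with $Y(X'_j)\to0$. By Lemma 2.1(a), $\int_{X'_j+Q}Y\to0$ for every compact $Q\subset\Omega$. Along a subsequence, $U(X'_j+\cdot)$ and $V(X'_j+\cdot)$ converge locally uniformly to functions $\tilde U,\tilde V$. These satisfy $\tilde V=\tilde U(\cdot+he)$ on $\overline\Omega$. By (4.3),
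$$\tilde U(X+he)\ge\tilde U(X)+m(\tilde U(X)-a)_+\quad\text{on }\overline\Omega,\qquad \tilde U(he)\ge\eta_1.$$
Iteration gives $\tilde U((k+1)he)\ge\eta_1+km(\eta_1-a)$ for all integers $k\ge0$. This contradicts $\tilde U\le1$ and proves (4.4).

Now let $h'\ge0$ be close to $h$, and put $y=V-U^{h'}$. By (4.4) and the Lipschitz bound, $y\ge0$ on $\Omega\cap\{U^{h'}\ge\eta\}$. We have $y=G*(qy)$, where $q$ is the difference quotient of $H$ between $V$ and $U^{h'}$; set $q=1$ where they agree. On $\Omega\cap\{y<0\}$ we have $V<U^{h'}<\eta$, so $q\le1$. Finally, $V\ge U$ gives
$$\int_0^Ly(X+se)\,ds\ge\int_0^L(U-U^{h'})(X+se)\,ds\ge-h'.$$
Lemma 3.2 and continuity yield $h'\in\mathcal H$.

Thus $\mathcal H=[0,\infty)$ for every spatial direction $e$. In other words,
$$\inf_xV(t,x)\ge\sup_xU(t,x)\qquad(t\le0).$$
If $U>\theta$ somewhere in $\overline\Omega$, then $\inf_xV(t,x)>\theta$ for some $t$.

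Otherwise $\theta-U\ge0$ on $\overline\Omega$, this function vanishes at the origin, and $\theta-U\ge\frac12G*(\theta-U)$ there. Lemma 2.1(a) gives $U\equiv\theta$ on $\overline\Omega$. Then (4.3) gives $V\ge\theta+m(\theta-a)$ on $\overline\Omega$.

In both cases $\inf_xV(t,x)>\theta$ for some $t$. Since $V$ is a locally uniform limit of translates of $v$, the solution $v$ has plateaus. ∎

## 5. From plateaus to invasion

For $\beta\in(\theta,1]$, let $z_\beta$ solve $z'=f(z)$ with $z(0)=\beta$. It is nondecreasing and tends to $1$. By (2.2),
$$\Phi_t(\beta\mathbf 1_{B_R})(x)\ge z_\beta(t)-e^{\ell t}\,p_t\{y:|y|\ge R-|x|\}. \tag{5.1}$$
In particular, a solution with plateaus has them at every level $\beta<1$.

**Lemma 5.1.** *Assume (P). There are $\alpha\in(\theta,1)$ and $R>0$ such that the solution from $\alpha\mathbf 1_{B_R}$ invades. Consequently, every solution with plateaus invades. If the $p_t$ are even, one can take $\mathbf c=0$.*

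*Proof.* **Step 1: some $\alpha\mathbf 1_{B_R}$ with $\alpha<1$ produces plateaus.**

By (P) and Proposition 4.1, the solution from $\mathbf 1_{B_r}$ has plateaus for some $r$. It suffices to find $n,\alpha,R$ such that
$$\Phi_1(\alpha\mathbf 1_{B_R})\ge\Phi_{1/n}(\mathbf 1_{B_r}). \tag{5.2}$$

Let $(\Xi_t)$ be a càdlàg Lévy process with laws $p_t$. Choose $\rho$ with $\mathbb P(\sup_{t\le1}|\Xi_t|<\rho/2)\ge\frac12$, and put $\xi_i=\Xi_{i/n}-\Xi_{(i-1)/n}$ for $1\le i\le n$. For $|x|\ge r+\rho$, the $n$ events
$$\Big\{\xi_i\in B_r(x),\quad |\xi_j|<\rho\ \text{ for all }j\ne i,\quad \Big|\sum_{j\ne i}\xi_j\Big|<\rho\Big\}$$
are disjoint, and each implies $\Xi_1\in B_{r+\rho}(x)$. The increments are independent and identically distributed, so each event has probability at least $\frac12\mathbb P(\xi_1\in B_r(x))$. Hence
$$P_1\mathbf 1_{B_{r+\rho}}(x)\ge\tfrac n2\,P_{1/n}\mathbf 1_{B_r}(x)\qquad(|x|\ge r+\rho).$$

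Fix $n\ge2e^{\Lambda+\ell}/\theta$. By (2.2), inequality (5.2) holds outside $B_{r+\rho}$ whenever $\alpha\ge\theta$ and $R\ge r+\rho$.

On $B_{r+\rho}$, the right side of (5.2) is bounded away from $1$, by (L1) and (2.2) with $v\equiv1$. By (5.1), inequality (5.2) holds there too if $\alpha$ is close to $1$ and $R$ is large.

**Step 2: iteration.**

Let $\phi=\alpha\mathbf 1_{B_R}$. Its solution has plateaus at level $\alpha$, so there are $T>0$ and $x_0$ with $\Phi_T\phi\ge\alpha\mathbf 1_{B_{R+1}(x_0)}$. Every larger ball is a union of balls of radius $R$. Translation invariance and comparison therefore give
$$\Phi_T(\alpha\mathbf 1_{B_{R'}(y)})\ge\alpha\mathbf 1_{B_{R'+1}(y+x_0)}\qquad(R'\ge R). \tag{5.3}$$
Thus $\Phi_{kT}\phi\ge\alpha\mathbf 1_{B_{R+k}(kx_0)}$ for all integers $k\ge0$.

Given $\varepsilon>0$, choose $\tau$ with $z_\alpha(\tau)>1-\varepsilon$. Write a large $t$ as $kT+s$ with $s\in[\tau,\tau+T]$. By (5.1) and tightness,
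$$\liminf_{t\to\infty}\ \inf_{|x-tx_0/T|\le t/(2T)}\Phi_t\phi(x)\ge1-\varepsilon.$$
So the solution from $\phi$ invades.

If the $p_t$ are even, then $\Phi_T\phi$ is even and (5.3) also holds with $-x_0$. Hence $\Phi_{2T}\phi\ge\alpha\mathbf 1_{B_{R+2}}$, and we may replace $(T,x_0)$ by $(2T,0)$.

Finally, any solution with plateaus lies above a translate of $\phi$ at some time. It therefore invades, with the same $\mathbf c$ and a smaller $\sigma$. ∎

**Proof of Theorem 1.** Suppose $u$ does not go extinct. Then (P) holds under either hypothesis. By Proposition 4.1, $v$ has plateaus, and by Lemma 5.1 it invades. ∎

**Proof of Corollary 2.** Let $u_\lambda(t)=\Phi_t\phi_\lambda$. Let $\lambda^*$ be the supremum of the parameters giving extinction, or $\inf I$ if there are none. Comparison gives extinction for $\lambda<\lambda^*$. For $\lambda>\lambda^*$, apply Theorem 1 to $\phi_{\lambda'}\le\phi_\lambda$ with $\lambda^*<\lambda'<\lambda$.

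Now assume the family is continuous and $\lambda^*$ is interior. As $\lambda\to\lambda^*$, the functions $|\phi_\lambda-\phi_{\lambda^*}|$ tend to zero in $L^1_{\rm loc}$ and lie below a fixed localized datum. Their convolutions with any fixed $L^1$ function therefore tend to zero uniformly. By (2.2) and (L2),
$$\limsup_{\lambda\to\lambda^*}\ \sup_x|u_\lambda(t,x)-u_{\lambda^*}(t,x)|\le e^{-(\nu-\ell)t}. \tag{5.4}$$

If $u_{\lambda^*}$ went extinct, then (5.4) with $t$ large would give $\sup u_\lambda(t)\le\theta$ for some $\lambda>\lambda^*$. That solution would go extinct by Lemma 2.3, which is impossible.

If $u_{\lambda^*}$ invaded, then (5.4) with $t$ large would give $u_\lambda(t)\ge\alpha$ on a ball of radius $R$ for some $\lambda<\lambda^*$. That solution would invade by Lemma 5.1, which is also impossible. ∎

## 6. Symmetric operators: proof of Theorem 3

We combine Theorem 1 with the energy, whose sign was used as a propagation criterion in [MZ].

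Since the $p_t$ are even, $\hat p_t=e^{-t\Psi}$, where $\Psi$ is continuous, $\Psi(0)=0$ and $0\le\Psi(\xi)\le C(1+|\xi|^2)$. Put $F(s)=\int_0^sf$. Using the unitary Fourier transform on $L^2$, define
$$E[\phi]=\frac12\int\Psi|\hat\phi|^2\,d\xi-\int F(\phi)\,dx.$$
The operator $\mathcal L$ is self-adjoint and nonpositive on $L^2$, and $\phi\mapsto f(\phi)$ is Lipschitz on $L^2$. For $L^2$ data our solution agrees a.e. with the $L^2$ solution, because their Picard iterates agree. It therefore satisfies the standard energy identity (see [B, Chapter III])
$$E[u(t_2)]+\int_{t_1}^{t_2}\|u_t\|_2^2\,dt=E[u(t_1)]<\infty\qquad(0<t_1<t_2). \tag{6.1}$$
The value $t_1=0$ is allowed when $E[u_0]<\infty$. Since $F\le0$ on $[0,\theta]$, a datum of negative energy cannot go extinct.

Choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\int F(\chi)>0$. This is possible because $F(1)>0$. As $L\to\infty$,
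$$L^{-d}E[\chi(\cdot/L)]=\frac12\int\Psi(\xi/L)|\hat\chi|^2\,d\xi-\int F(\chi)\longrightarrow-\int F(\chi)<0.$$
This proves (P).

*Part 1.* For large $L$, (5.1) shows that the solution from $\beta\mathbf 1_{B_L}$ lies above $\alpha\mathbf 1_{B_R}$ at some time, so it invades. On the other hand, (2.2) and (L2) give
$$\limsup_{L\to0}\ \sup_x\Phi_t(\beta\mathbf 1_{B_L})(x)\le e^{-(\nu-\ell)t}.$$
Taking $t$ large and using Lemma 2.3, we obtain extinction for small $L$. Now apply Corollary 2.

*Part 2.* Suppose $E[u(t)]<0$ for some $t>0$. Then $E[\lambda u(t)]<0$ for some $\lambda\in(0,1)$, so the datum $\lambda u(t)$ does not go extinct. Theorem 1, applied to $\lambda u(t)\le u(t)$, shows that $u$ invades, contrary to assumption.

Hence $E[u(t)]\ge0$ for all $t>0$, and (6.1) gives $\int_1^\infty\|u_t\|_2^2\,dt<\infty$. Thus $\|u(t+s)-u(t)\|_2\to0$ as $t\to\infty$, for each fixed $s$. Every limit in Lemma 2.2 is therefore independent of time, and by (2.5) it is a stationary solution. ∎

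## 7. The convolution equation

**Verification of (L1) and (L2).** For $\mathcal Lu=J*u-u$,
$$p_t=e^{-t}\Big(\delta_0+\sum_{n\ge1}\frac{t^n}{n!}J^{*n}\,dx\Big).$$
So (L2) holds with $\nu=1$ when $\sup f'<1$.

Assume (J) and put $j=\min\{J,1\}$. The functions $j^{*n}$ are continuous for $n\ge2$. The set $O=\bigcup_{n\ge2}\{j^{*n}>0\}$ is therefore open and closed under addition. By (J), it meets every half-space $\{x\cdot e>0\}$.

By convex separation, $0=\sum_i\lambda_ix_i$ for finitely many $x_i\in O$ and $\lambda_i>0$. Perturbing the $\lambda_i$ and moving $x_1$ slightly, we may take the $\lambda_i$ rational. Clearing denominators gives $0\in O$. Thus $O$ contains a ball about $0$, and hence $O=\mathbb R^d$.

The density of the absolutely continuous part of $p_t$ is then bounded below by an everywhere positive lower semicontinuous function. This proves (L1).

**Proof of Proposition 4.** The mechanism is pinning, as in [BFRW, BCFF]. For small $\varepsilon>0$, let $f$ be piecewise linear through the points
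$$(0,0),\qquad(\varepsilon/2,-\varepsilon/2),\qquad(1/2,1/2),\qquad(1,0).$$
It is bistable, satisfies (F1) and (F2), and has positive integral. Also $\sup f'=(1+\varepsilon)/(1-\varepsilon)<\ell_0$ for small $\varepsilon$.

The equation reads $u_t=J*u-\Gamma(u)$, where $\Gamma(s)=s-f(s)$ satisfies
$$\Gamma(0)=\Gamma(1/2)=0,\qquad\Gamma(\varepsilon/2)=\varepsilon,\qquad\Gamma(1)=1.$$
For all small $L$ we have $J*\mathbf 1_{B_L}\le\varepsilon/2$ everywhere. Put
$$\underline u=\tfrac12\mathbf 1_{B_L},\qquad \overline u=\mathbf 1_{B_L}+\tfrac\varepsilon2\mathbf 1_{\mathbb R^d\setminus B_L}.$$
Then $J*\underline u\ge0=\Gamma(\underline u)$ and $J*\overline u\le\varepsilon\le\Gamma(\overline u)$. By comparison, the solution from $\mathbf 1_{B_L}$ stays between $\underline u$ and $\overline u$ for all time. It neither goes extinct nor invades. ∎
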